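# Self-locking two-photon interference from distinct molecules with an optimal three-port splitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frequency drift makes the interference between two solid-state single-photon sources fade as the integration time grows. We show theoretically that the interference can stabilize itself when the beam splitter is replaced by a balanced three-port splitter, or tritter. The order of the two clicks then gives a signed error signal, and no photon is set aside for monitoring. If $\varepsilon$ is the normalized drift variance per detected pair, the long-time visibility stays within $O(\sqrt\varepsilon)$ of its dephasing limit, for any number of emitters. We find the best leading constant among all passive, frequency-independent interferometers and prove that the tritter attains it. For dephased photons, a lock based on a beam splitter, with or without a tapped monitor, loses at least of order $\varepsilon^{1/3}$ in visibility and diverted light combined.

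## 1. Introduction

Photonic processors and quantum networks join separate sources through two-photon interference (TPI). The sources must therefore stay indistinguishable for as long as the device runs. This is difficult in a solid, where moving charges shift each emitter independently.

Duquennoy et al. [1] followed this process in real time, bringing TPI between distinct molecules [2] onto a single chip. Their raw visibility was about 40% over 30 s and 18% over three minutes. The quantum beats gave the magnitude of the detuning to about 20 MHz in 30 s, but could not determine it below about 100 MHz.

Better results have come from quieter devices and from external monitoring. Gated quantum dots reach a visibility of 93% [3]. For molecules, electric fields reduce spectral diffusion [4], and TPI has been integrated on chip [5]. Silicon-vacancy centers in SiC have kept a zero-delay visibility of 82% for 628 hours, with a laser scan every two hours [6]. Spectral diffusion nevertheless remains the main limit on visibility in recent tin-vacancy experiments [7]. The closest precedent for the present work is that of Zopf et al. [8], who locked two quantum dots by diverting part of their light to atomic filters.

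It would be preferable to obtain the error signal from the interference itself. Time-resolved beats [9] measure the detuning of ideal photons at the quantum limit [10]. They do not give its sign, however, and imperfect contrast removes the sensitivity of a beam splitter at the center of the dip [11]. Multiports have been studied for time-resolved interference [12] and for metrology [13], and $3\times3$ couplers are a classical way to read a signed phase [14].

In this paper we apply the tritter to drifting, dephased emitters and determine how much visibility can be sustained. We obtain an explicit guarantee for arbitrarily long runs, extend it to many emitters and to Bell measurements, and prove that the tritter is the optimal network. Compared with beam-splitter readout [1,10] and tapped monitors [8], the total cost of drift falls from order at least $\varepsilon^{1/3}$ to order $\varepsilon^{1/2}$. All results are analytical. We report no experiment or simulation and claim no measured record.

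## 2. Concept and Proposed Setup

After each trigger pulse, emitter $i=1,2$ produces the wavepacket

$$\psi_i(t)=\sqrt\Gamma\,e^{-\Gamma t/2-\mathrm i\omega_it+\mathrm iW_i(t)},\qquad t\ge0. \tag{1}$$

The independent random phases $W_i$ describe pure dephasing, with $\mathbb E\,e^{\mathrm i[W_i(t)-W_i(t')]}=e^{-\gamma_i|t-t'|}$. We define

$$a=\Gamma+\gamma_1+\gamma_2,\qquad V_0=\Gamma/a,\qquad x=(\omega_1-\omega_2)/a,$$

and measure times in units of $1/a$. The delay $\tau\ge0$ between the two clicks has density $p$, and the interference contrast at that delay is $c$:

$$p(\tau)=V_0e^{-V_0\tau},\qquad c(\tau)=e^{-(1-V_0)\tau},\qquad pc=V_0e^{-\tau}. \tag{2}$$

By a *network* we mean a lossless, passive, frequency-independent interferometer of any size, followed by time-resolving photon counters. Its unused inputs are in vacuum, and it is fixed during each pulse. The two occupied inputs reach output $j$ with amplitudes $u_j$ and $v_j$. Write $u_j^*v_j=m_je^{\mathrm i\phi_j}$ with $m_j\ge0$. Unitarity and the Cauchy–Schwarz inequality give

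$$\sum_jm_je^{\mathrm i\phi_j}=0,\qquad M:=\sum_jm_j\le1. \tag{3}$$

A first click at $(j,t)$ and a second at $(k,t+\tau)$ have amplitude $u_jv_k\psi_1(t)\psi_2(t+\tau)+v_ju_k\psi_2(t)\psi_1(t+\tau)$. Taking the squared modulus, averaging over the phases and integrating over $t$ yields

$$P(j,k|\tau)=\tfrac12\left(|u_jv_k|^2+|v_ju_k|^2\right)+c\,m_jm_k\cos(x\tau+\phi_k-\phi_j). \tag{4}$$

For a balanced beam splitter the coincidence probability is $(1-V)/2$, where

$$V(x)=\int_0^\infty pc\cos(x\tau)\,d\tau=\frac{V_0}{1+x^2} \tag{5}$$

is the usual raw visibility [15]. No frequency control can raise it above $V_0$.

The tritter has $u_j=1/\sqrt3$ and $v_j=e^{-2\pi\mathrm ij/3}/\sqrt3$ for $j=0,1,2$. To each pair we assign the label $\chi\in\{0,\pm1\}$ with $\chi\equiv k-j\pmod 3$. Equation (4) becomes $P(\chi|\tau)=[1+c\cos(x\tau-2\pi\chi/3)]/3$, so that

$$\mathbb E[\chi|\tau]=\frac{c\sin x\tau}{\sqrt3},\qquad \mathbb E[\chi^2|\tau]=\frac{2-c\cos x\tau}{3}. \tag{6}$$

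Each photon is detected with probability $\eta$, so a pulse yields a pair with probability $q=\eta^2$. After each pulse a controller may shift the frequencies, for instance with Stark electrodes. The environment then adds to $x$ an increment with zero mean given the past and variance at most $q\varepsilon$. If the free-running variance of $\omega_1-\omega_2$ grows at rate $D$ and pairs are detected at rate $R$, then

$$\varepsilon=\frac{D}{Ra^2}.$$

Our figure of merit is the visibility deficit over $L$ pulses,

$$\delta_L=V_0-\frac1L\sum_{n=0}^{L-1}\mathbb E\,V(x_n).$$

Every pair counts, with no temporal or spectral selection. We write $\delta$ for the long-run deficit, meaning $\limsup\delta_L$ in upper bounds and $\liminf\delta_L$ in lower bounds. Background counts, multiphoton emission and actuator delay are neglected. Timing jitter is discussed at the end.

## 3. Results and Discussion

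We first characterize the signal. Averaging Eq. (6) over $\tau$ gives

$$\mathbb E\chi=\frac{xV(x)}{\sqrt3},\qquad \mathbb E\chi^2=\frac{2-V(x)}3. \tag{7}$$

The rate of coincidences between different detectors therefore measures the visibility, and their cyclic order gives the sign of the detuning. Since $x^2V=V_0-V$, we also have the exact identity

$$\sqrt3\,x\,\mathbb E\chi=V_0-V(x). \tag{8}$$

**Result 1: sustained visibility.** *Let*

$$\delta_*(\varepsilon)=\frac\varepsilon2+\sqrt{\frac{\varepsilon^2}4+(2-V_0)\varepsilon},\qquad h=\frac{\varepsilon}{\delta_*}.$$

*After each pair, shift $x$ by $-\sqrt3h\chi$. Then, for every $\varepsilon>0$, every run length and every initial detuning,*

$$\delta_L\le\delta_*(\varepsilon)+\frac{\mathbb E x_0^2}{Lqh}. \tag{9}$$

*In particular, the long-run visibility is at least $V_0-\sqrt{(2-V_0)\varepsilon}-\varepsilon$.*

The proof is a second-moment balance, as in stochastic approximation [16]. By Eqs. (7) and (8), one correction changes $x^2$ on average by

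$$-2h(V_0-V)+h^2(2-V)=-(2h-h^2)(V_0-V)+h^2(2-V_0).$$

The drift adds at most $q\varepsilon$ per pulse. Summing over the run,

$$0\le\mathbb Ex_L^2\le\mathbb Ex_0^2+Lq\left[\varepsilon+h^2(2-V_0)-(2h-h^2)\delta_L\right]. \tag{10}$$

The number $\delta_*$ solves $\delta_*^2=\varepsilon(2-V_0+\delta_*)$. Hence $h<1$ and $\varepsilon+h^2(2-V_0)=(2h-h^2)\delta_*$. Dividing Eq. (10) by $Lq(2h-h^2)$ and using $2h-h^2\ge h$ proves Eq. (9).

No linearization was used, and the drift may include jumps. The result also holds for unequal lifetimes $T_{1,i}$ and a mode overlap $\mu\le1$. In that case the non-interfering term is still the same for all tritter outputs. The interference term keeps the weight $V_0e^{-\tau}$, now with

$$a=\frac1{T_{2,1}}+\frac1{T_{2,2}},\qquad V_0=\frac{2\mu}{a(T_{1,1}+T_{1,2})}, \tag{11}$$

where $T_{2,i}$ are the coherence times. Equation (7) is therefore unchanged.

**Many emitters.** Consider an even number $N$ of emitters with equal lifetimes and linewidths. Each normalized frequency $\omega_i/a$ drifts with variance at most $q\varepsilon/2$ per pulse. At every pulse the emitters are paired by an arbitrary rule, and each correction is shared equally and oppositely between the partners.

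Let $\Phi=\sum_i(\omega_i-\bar\omega)^2/a^2$, where $\bar\omega$ is the mean frequency. A correction changes $\Phi$ by half the change in that pair's $x^2$, and the drift adds at most $Nq\varepsilon/2$ per pulse on average. Thus $4\Phi/N$ obeys Eq. (10) with $2\varepsilon$ in place of $\varepsilon$. With the corresponding step size, the deficit averaged over all interfering pairs satisfies

$$\delta\le\delta_*(2\varepsilon),\quad\text{independently of }N. \tag{12}$$

**Bell measurements.** The lock can also run while the photons are used to create entanglement. Suppose that each photon's polarization is entangled with a retained qubit, in the state $(|0,\mathrm H\rangle+|1,\mathrm V\rangle)/\sqrt2$. Use a polarization-independent tritter and resolve polarization at its outputs.

Half of the pairs give an H click at some $(j,t)$ and a V click at some $(k,t')$. They leave the qubits in the state

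$$u_jv_k\psi_1(t)\psi_2(t')|01\rangle+v_ju_k\psi_2(t)\psi_1(t')|10\rangle.$$

The two amplitudes have equal modulus. The network contributes a known relative phase, a multiple of $2\pi/3$, which a local rotation removes. The mean Bell fidelity is then $(1+V)/2$. This fidelity and the success probability $1/2$ equal those of the standard beam-splitter analyzer [17].

The remaining pairs have equal polarizations and would normally be discarded. They obey Eq. (6), so they can drive the lock at half the pair rate. The failures alone thus sustain a mean fidelity of at least $[1+V_0-\delta_*(2\varepsilon)]/2$.

We now ask whether another network could do better, returning to two emitters described by Eq. (1). Single clicks behind a network carry no information on $x$. Let $F(x)$ be the Fisher information on $x$ from one pair.

**Result 2: the optimal network.** *Every network satisfies $F(0)\le F_3$, where*

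$$F_3=\int_0^\infty\frac{p\,\tau^2c^2}{2-c}\,d\tau=V_0\sum_{l\ge0}\frac{2^{-l}}{b_l^3},\qquad b_l=1+(l+1)(1-V_0). \tag{13}$$

*The tritter attains this value for every dephasing rate. At any detuning, $F(x)\le2V_0$. For $V_0<1$ we also have*

$$F(x)\le F_{\rm net}+\frac{8\,[V_0-V(x)]}{1-V_0}, \tag{14}$$

*where $F_{\rm net}\le F_3$ for every network and $F_{\rm net}=0$ for a two-port splitter of any ratio.*

The first term of Eq. (4) is at least $m_jm_k$. The information at fixed $\tau$ is therefore at most $\tau^2S(x\tau)$, where

$$S(\theta)=\sum_{j,k}m_jm_k\,G(\theta+\phi_k-\phi_j),\qquad G(\alpha)=\frac{c^2\sin^2\alpha}{1+c\cos\alpha}.$$

Equality holds for the tritter. Since $G\le c^2(1-c\cos\alpha)$, Eq. (3) gives $S\le c^2$. Hence $F\le\int pc\,\tau^2d\tau=2V_0$.

To bound $S(0)$ we use a polynomial majorant, an idea from the theory of spherical codes [18]. Put $z=\cos\alpha$ and $\kappa=c(1-c)/(2-c)^2\ge0$. Multiplying out verifies that

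$$\frac{1-z^2}{1+cz}=(1-z)\left(1+\kappa+\frac{4\kappa}{c}z\right)-\kappa\,\frac{(1-z)(1+2z)^2}{1+cz}.$$

The subtracted term is nonnegative. For $z_{jk}=\cos(\phi_k-\phi_j)$, Eq. (3) gives $\sum m_jm_kz_{jk}=0$, while

$$\sum_{j,k}m_jm_kz_{jk}^2=\frac12\Big(M^2+\Big|\sum_jm_je^{2\mathrm i\phi_j}\Big|^2\Big)\ge\frac{M^2}2.$$

It follows that

$$S(0)\le c^2M^2\left(1+\kappa-\frac{2\kappa}c\right)\le\frac{c^2}{2-c}.$$

For the tritter, $z_{jk}=1$ with weight $1/3$ and $z_{jk}=-1/2$ with weight $2/3$, which gives equality. We set $F_{\rm net}=\int p\,\tau^2S(0)\,d\tau$. With two outputs, Eq. (3) forces phase differences of $0$ or $\pi$, so $F_{\rm net}=0$. The series in Eq. (13) follows by expanding $1/(2-c)$.

It remains to prove Eq. (14). Writing $G=1-cz-(1-c^2)/(1+cz)$ and differentiating twice in $\alpha$,

$$G''=cz\left[1-\frac{1-c^2}{(1+cz)^2}\right]-\frac{2c^2(1-c^2)\sin^2\alpha}{(1+cz)^3}\le\frac{2c^2}{1-c},$$

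because the bracket has modulus at most $2c/(1-c)$. Exchanging $j$ and $k$ shows that $S$ is even, so $S(\theta)\le S(0)+\theta^2c^2/(1-c)$. Using $c/(1-c)\le1/[(1-V_0)\tau]$ and integrating, we find

$$F(x)-F_{\rm net}\le\min\left\{\frac{6V_0x^2}{1-V_0},\,2V_0\right\}.$$

Equation (14) now follows from $\min\{Ax^2,B\}\le(A+B)x^2/(1+x^2)$, valid for $A,B\ge0$.

Next we turn these information bounds into limits on visibility. From here on the drift increments are independent Gaussians of variance $s=q\varepsilon$. The mean frequency drifts independently and may be revealed to the controller. The initial density of $x$ has a finite fourth moment and finite Fisher information.

**Result 3: a limit on every controller.** *Let a controller measure each pulse, choosing its measurement and its correction from the entire record so far. Let $q\bar F_L$ be the expected Fisher information per pulse, averaged over the run. Then*

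$$\delta_L^2\left[\bar F_L+O(1/L)\right]\ge V_0^2\,\varepsilon\,(1-\delta_L/V_0)^6. \tag{15}$$

We adapt the posterior Cramér–Rao recursion [19] to the bounded loss $V_0-V$. Let $\pi_n$ be the density of $x_n$ given the record, and set $J_n=\mathbb E(\partial_x\ln\pi_n)^2$.

By Bayes' rule, a measurement adds its score to $\partial_x\ln\pi_n$. That score has zero conditional mean, so $J_n$ becomes $J_n^+=J_n+I_n$, where $I_n$ is the expected information from the pulse. A known frequency shift leaves $J_n^+$ unchanged.

Stam's inequality [20] states that adding an independent Gaussian of variance $s$ reduces the Fisher information $J$ of a density to at most $J/(1+sJ)$. This function is concave, so averaging over records gives $J_{n+1}\le J_n^+/(1+sJ_n^+)$. Hence $J_{n+1}+sJ_{n+1}^2\le J_n+I_n$. Summing, and writing $\bar J$ for the run average of $J_n$,

$$\bar J^{\,2}\le\frac1L\sum_{n<L}J_n^2\le\frac{\bar F_L}{\varepsilon}+O(1/L). \tag{16}$$

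Now put $g=x/\sqrt{1+x^2}$ and $y=g^2=1-V/V_0$, so that $g'=(1-y)^{3/2}$. Let $\langle\cdot\rangle$ denote the expectation averaged over the run. Jensen's inequality, integration by parts and the Cauchy–Schwarz inequality give, in turn,

$$(1-\langle y\rangle)^3\le\langle g'\rangle^2=\langle g\,\partial_x\ln\pi_n\rangle^2\le\langle y\rangle\bar J.$$

Squaring, and inserting Eq. (16) and $\langle y\rangle=\delta_L/V_0$, proves Eq. (15).

**Comparison with earlier schemes.** Equation (15) has three consequences.

*Beam-splitter readout.* For $V_0<1$, Eq. (14) gives $\bar F_L\le8\delta_L/(1-V_0)$, so

$$\delta\ge\tfrac12\left[V_0^2(1-V_0)\,\varepsilon\right]^{1/3}(1-\delta/V_0)^2. \tag{17}$$

This applies to any processing of the time tags used in Refs. [1,10], including feedback with dithering. For $V_0=0.9$ and $\varepsilon=10^{-8}$, it requires $\delta>4.6\times10^{-4}$, whereas Result 1 guarantees $\delta<1.1\times10^{-4}$. The ratio diverges as $\varepsilon\to0$.

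*Arbitrary measurements on each pulse.* The quantum Fisher information bounds the information from every measurement. It is convex, additive over product states, and equal to four times the generator variance for a pure state [21]. The generator of $x$ in Eq. (1) is $\pm t/2$, so each photon carries at most $\operatorname{Var}t=1/V_0^2$. Thus $\bar F_L\le2/(\eta V_0^2)$ and

$$\delta\ge V_0^2\sqrt{\eta\varepsilon/2}\,(1-\delta/V_0)^3. \tag{18}$$

The exponent $1/2$ in Result 1 is therefore optimal.

*Tapped monitors.* Suppose that a mean fraction $f$ of the photons is diverted to an arbitrary monitor, by a tap or in calibration intervals, and the rest meet at a beam splitter. The two preceding information bounds give

$$\bar F_L\le\frac{2f}{\eta V_0^2}+\frac{8\delta_L}{1-V_0}\le\Lambda(f+\delta_L),\qquad\Lambda=\max\left\{\frac2{\eta V_0^2},\frac8{1-V_0}\right\}.$$

Consequently

$$f+\delta\ge(V_0^2\varepsilon/\Lambda)^{1/3}(1-\delta/V_0)^2. \tag{19}$$

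At fixed $\eta$ and $V_0<1$, the combined cost is at least of order $\varepsilon^{1/3}$, even with an ideal monitor. The tritter has $f=0$ and $\delta=O(\varepsilon^{1/2})$.

**Result 4: the exact optimum.** *As $\varepsilon\to0$ at fixed $V_0$, the smallest long-run deficit over all networks and controllers, with the network reprogrammable between pulses, is*

$$\boxed{\;\delta_{\rm opt}=V_0\sqrt{\varepsilon/F_3}\,\left[1+O(\varepsilon^{1/4})\right].\;} \tag{20}$$

*A fixed tritter attains it with the correction $x\to x-hZ$, where*

$$Z=\sqrt3\,w(\tau)\chi,\qquad w=\frac{\tau c}{2-c}+\sqrt h,\qquad h=\sqrt{\varepsilon/F_3}.$$

The lower bound follows from Eqs. (14) and (15). For $V_0=1$ we use $F\le2=F_3$ instead of Eq. (14).

For the upper bound, Eq. (6) and the expansion used in Eq. (13) give

$$x\,\mathbb EZ=V_0\sum_{l\ge0}\frac{2^{-l}b_l\,x^2}{(b_l^2+x^2)^2}+\sqrt h\,V_0y\ \ge\ F_3\,y(1-y)+\sqrt h\,V_0y, \tag{21}$$

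since $b_l\ge1$ implies $b_l^2+x^2\le b_l^2(1+x^2)$. Using $1-\cos x\tau\le(2+\tau^2/2)y$, we also have

$$\mathbb EZ^2=\int_0^\infty p\,w^2(2-c\cos x\tau)\,d\tau\le F_3+O(\sqrt h)+O(y).$$

The implied constants depend only on $V_0$, and $\mathbb EZ^4$ is bounded uniformly in $x$. Below we omit boundary terms that vanish as $L\to\infty$. The balance of $x^2$ reads $2h\langle xZ\rangle\le\varepsilon+h^2\langle Z^2\rangle$. With $\varepsilon=F_3h^2$ it gives

$$\langle y\rangle-\langle y^2\rangle\le h+O(h^{3/2})+O(h)\langle y\rangle. \tag{22}$$

To control $\langle y^2\rangle$ we balance $x^4$, using

$$(x-hZ)^4-x^4\le-4hx^3Z+8h^2x^2Z^2+3h^4Z^4.$$

By Eq. (21), $x^3\mathbb EZ\ge\sqrt h\,V_0x^2y$. The drift adds on average $6sx'^2+3s^2$, where $x'$ is the corrected detuning and $\mathbb Ex'^2\le x^2+O(h^2)$. Summing over pulses and dividing by $Lq$,

$$4V_0h^{3/2}\langle x^2y\rangle\le O(h^2)\langle x^2\rangle+O(h^4).$$

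Because $x^2=y+x^2y$ and $y^2\le x^2y$, for small $h$ this implies $\langle y^2\rangle\le O(\sqrt h)\langle y\rangle+O(h^{5/2})$. Equation (22) then gives $\langle y\rangle\le h[1+O(\sqrt h)]$, which proves Eq. (20).

For lossless, lifetime-limited photons, Eq. (20) becomes $\sqrt{\varepsilon/2}$ to leading order and meets Eq. (18). In that case no measurement on individual pulses outperforms the tritter at this order.

**Application to molecules.** We finally insert the parameters of Ref. [1]. The lifetimes are 4.25 and 3.88 ns, the linewidths are 59 and 63 MHz, and we take $\mu=0.96$ from the zero-delay visibility. Equation (11) gives $a/2\pi=61$ MHz and $V_0\simeq0.616$. A rate of 20 kcps on each of two detectors, at a repetition rate of 20 MHz, corresponds to $\eta\simeq10^{-3}$ and $R\simeq20\ \mathrm{s^{-1}}$.

Near resonance, Eq. (7) provides the estimator $\sqrt3\,\bar\chi/V_0$ for $x$, where $\bar\chi$ is the sample mean. For the 600 pairs collected in 30 s, its standard deviation at $x=0$ is $\sqrt{2-V_0}/(V_0\sqrt{600})$, or about 5 MHz. This estimate is signed, and it works in the range that Ref. [1] could not resolve.

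The published data do not fix $D$, so we use two illustrative values. A single-molecule random walk with variance rate $D_1$ has expected sample variance $D_1T/6$ over a time $T$. The largest reported spread, 84 MHz in five minutes, then corresponds to about $280\ \mathrm{MHz^2/s}$ for a pair. A harsher value, $4000\ \mathrm{MHz^2/s}$, would build up the largest reported beat frequency, 630 MHz, in about 100 s. Result 1 gives the following bounds.

| $D/(2\pi)^2$ (MHz²/s) | $\eta$ | $\varepsilon$ | Long-run raw visibility |
|---|---|---|---|
| 280 | $10^{-3}$ | $3.8\times10^{-3}$ | $\ge0.54$ |
| 4000 | $10^{-3}$ | $5.4\times10^{-2}$ | $\ge0.31$ |
| 280 | $10^{-2}$ | $3.8\times10^{-5}$ | $\ge0.60$ |
| 4000 | $10^{-2}$ | $5.4\times10^{-4}$ | $\ge0.58$ |

At the original count rate, the guarantee exceeds the 30 s value of 40% for drift rates up to $2100\ \mathrm{MHz^2/s}$. It exceeds the three-minute value of 18% up to $7700\ \mathrm{MHz^2/s}$. These predictions are conditional on the drift model.

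Two further limitations apply. First, timing jitter restricts the capture range. A symmetric error of variance $\sigma^2$ on the delay reverses the click order with probability $r(\tau)$, where $\int_0^\infty2\tau r\,d\tau=\sigma^2/2$. The first expression in Eq. (6) acquires a factor $1-2r$. Since $|\sin x\tau|\le|x|\tau$, the right side of Eq. (8) falls by a fraction of at most $\sigma^2(1+x^2)/2$. For 500 ps jitter this is 2% near resonance, but the guarantee does not extend to detunings comparable to the inverse jitter.

Second, the tritter uses pairs, whereas a tapped monitor uses single photons. At low efficiency and a given drift rate, a tap can therefore be the better practical choice. Our lower bounds also leave out probing with an external laser and the use of quantum memories.

## 4. Conclusion

We have shown that one additional output port lets two-photon interference correct its own frequency drift. The raw visibility is guaranteed over arbitrarily long runs, the bound is independent of the number of emitters, and the failures of a Bell measurement suffice to maintain it. The tritter attains the smallest leading-order deficit, $V_0\sqrt{\varepsilon/F_3}$, of any passive frequency-independent network. For dephased photons, this improves on the $\varepsilon^{1/3}$ cost that beam-splitter readout and tapped monitors cannot avoid. The relative advantage grows with the pair rate, which makes the scheme relevant to the bright molecular sources now available [22]. An experimental test would require a $3\times3$ coupler, a third detector and a calibrated frequency actuator.

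**Data availability.** No data were generated. The experimental parameters in Section 3 come from Ref. [1].
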